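\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Feed}{\mathrm{Feed}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pe}{\mathrel{+\!=}}

\begin{document}

\title{On the Optimality of Viterbi Decoding for All Binary Convolutional Codes of Large Free Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subject of this paper is the worst case cost of exact maximum likelihood (ML) decoding of binary convolutional codes with a fixed number of output streams. When the streams are suitably delayed, the Viterbi algorithm (VA) uses $2^\mu$ states, where $\mu$ is the effective memory of the code. It is shown that every indecomposable code of large free distance is universal. By shortening and puncturing, and with a polynomial increase in length, it yields every linear block code of trellis width up to $(1-o(1))\mu$. No randomness or genericity of the code is assumed. It follows unconditionally that add-compare-select decoders cannot improve the exponent of the VA for any such code. For unrestricted decoders, an improvement of the exponent on a single family of codes, with sufficiently dense values of $\mu$, would give the same improvement for all binary linear trellises and for general nondeterministic space-bounded computation. In particular, no asymptotically good family with at most geometrically growing memory has polynomial size ML decoders unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
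\end{abstract}

\section{Introduction}
We ask whether a convolutional code can be designed to have both a large free distance and a maximum likelihood (ML) decoder that is much faster than the Viterbi algorithm (VA) \cite{Viterbi}\cite{Forney73}. The decoder is required to return a most likely codeword, within its complexity bound, for every output of a Gaussian channel.

The cost of the VA per time unit is exponential in the coding memory. Luo \cite{Luo} showed that, for a fixed code, local optimality tests remove nearly all of this cost on average as the signal to noise ratio grows. Where the tests fail, his decoder falls back on the VA. Xu and Hassibi \cite{Xu} obtained expected polynomial complexity for expander codes at low noise, again with an exponential fallback. Lieb and Schaller \cite{Lieb} accelerated the VA for a special class of low rate codes, at a cost that remains exponential in the memory. These results leave open whether a well chosen code could avoid the exponential step altogether.

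Known lower bounds do not settle the question, because they construct the hard instance together with the code or the model. This applies to the hardness results for general linear codes \cite{BMT}\cite{BN}\cite{SV}, for Reed--Solomon codes \cite{GV}, and for hidden Markov models \cite{BT}. A designer is free to use a different code. Guruswami and Vardy \cite{GV} remarked that polynomial time ML decoding of any useful family of codes would be a breakthrough. Statements about {\it all} good codes have come from the theory of code minors \cite{Kashyap}. Using the structure theory of matroids, Nelson and van Zwam \cite{NvZ} showed that an asymptotically good family of binary linear block codes contains each fixed code as a minor. Hardness of decoding, however, requires minors whose size grows quickly with the code.

We show that convolutional codes have such minors, up to nearly the full width of their trellis. Every indecomposable binary code with effective memory $\mu$ and free distance $d$ contains all linear codes of trellis width $(1-o(1))\mu$, where $o(1)$ vanishes as $d\to\infty$. The length overhead is polynomial. Hence all such codes are equally hard to decode, and none is easier than a general trellis of almost the same width.

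The proof treats a pattern of shortened and punctured bits as a program acting on the encoder state. The main step is to show that the simplest programs generate a full general linear group. This group is a linear analogue of the sliding puzzle groups of Wilson \cite{Wilson}, and is related to the hypergeometric groups of Beukers and Heckman \cite{BH}. We use McLaughlin's classification \cite{McL} to identify it, the diameter bounds of Halasi and Eberhard \cite{Halasi}\cite{Eberhard} to keep the programs short, and a random walk argument of Babai \cite{Babai} to make them run forward in time.

\section{Problem Formulation}
\label{Formulation}
All vector spaces are over $\mathrm{GF}(2)$. Let $C$ be an $(n,k)$ convolutional code, $0<k<n$, with a minimal basic encoder \cite{Forney70}
\begin{equation}
\boldsymbol G(D)=\boldsymbol G[0]+\boldsymbol G[1]D+\dots+\boldsymbol G[\nu-1]D^{\nu-1}.
\end{equation}
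A codeword is a sequence $\boldsymbol y(D)=\boldsymbol x(D)\boldsymbol G(D)$ with $\boldsymbol x(D)$ of finite support. It consists of $n$ {\it streams}, and a {\it position} is a pair of a stream and a time index. The free distance is denoted by $d$. Restricting $\boldsymbol x(D)$ to the times $[0,N)$ gives the terminated code $C_N$, which contains all codewords supported in $[0,N)$. Given a real channel output $\boldsymbol r$, an ML decoder finds a word of $C_N$ maximizing $\sum_i r_i(-1)^{y_i}$. Throughout the paper $n$ is fixed, and implied constants may depend on $n$.

We call $C$ {\it indecomposable} if the positions cannot be divided into two nonempty sets so that the restriction of every codeword to each set is a codeword. Any code is a direct sum of indecomposable components, which are decoded separately. Time shifts permute the components. Therefore each component either has at most $n$ positions, or is itself a convolutional code with at most $n$ streams and free distance at least $d$. So it is enough to study indecomposable codes, and {\it we assume from now on that $C$ is indecomposable}.

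For a nonzero polynomial, let $\deg$ and $\mathrm{val}$ denote the highest and lowest exponents. Define the {\it effective memory} by
\begin{equation}
\mu=\max_{I}\,(\deg\Delta_I-\mathrm{val}\,\Delta_I),
\label{Mu}
\end{equation}
where $\Delta_I$ runs over the nonzero $k\times k$ subdeterminants of $\boldsymbol G(D)$. Note that $\mu\le k(\nu-1)$.

\begin{lemma}\label{StateForm}
After each stream is delayed by at most $nk\nu$ time units, the streams can be divided into $k$ inputs $b$ and $n-k$ outputs $e$ with the following property. There are a space $X$ of dimension $\mu$, an invertible map $A$ on $X$, vectors $v_{b,t}=A^{-t}v_b$ spanning $X$, functionals $\ell_{e,t}=\ell_eA^t$ spanning $X^*$, and bits $E_{eb}$, such that the codewords are exactly the finitely supported solutions of
\begin{equation}
\xi[t+1]=\xi[t]+\sum_b y_b[t]v_{b,t},\qquad
y_e[t]=\ell_{e,t}\xi[t]+\sum_bE_{eb}y_b[t]
\label{State}
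\end{equation}
with $\xi[t]=0$ for large $|t|$.
\end{lemma}

Lemma \ref{StateForm} is proved in Appendix \ref{ProofStateForm}. It shows that the VA decodes $C$ with $O(2^\mu)$ operations per time unit. We will often use the following consequence of the Cayley--Hamilton theorem. Any $\mu$ consecutive terms of a sequence $A^tz$ or $fA^t$ span all of its terms. In particular, a nonzero sequence $fA^tz$ has a one among any $\mu$ consecutive terms.

A {\it minor} of a linear code is obtained by {\it shortening} some positions (requiring them to be zero and removing them), {\it puncturing} others (removing them), and keeping the rest. A block code has {\it trellis width} at most $s$ if it is spanned by words supported in intervals, with each position lying in at most $s$ of these intervals. The VA decodes such a code with at most $2^s$ branches per position. Every code of dimension $s$ has trellis width at most $s$.

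\section{Optimality of the Viterbi Algorithm}
\label{Optimality}
The main result is the following.

\begin{theorem}\label{Universal}
For every $n$ there is a constant $\kappa$ with the following property. Let $C$ be any indecomposable binary $(n,k)$ convolutional code, and define
\begin{equation}
s(C)=\left\lfloor\left(1-\kappa d^{-1/(n-1)}\right)\mu\right\rfloor .
\end{equation}
If $s(C)\ge1$, then every binary linear code of length $J$ and trellis width at most $s(C)$ is a minor of $C_N$ for all $N\ge J\nu^\kappa$.
\end{theorem}

The proof occupies Sections \ref{TwoStreams} and \ref{Embedding}. Here we derive its consequences.

An {\it add-compare-select network} for $C_N$ is a circuit of two-input addition and minimum gates that computes $\min_{\boldsymbol y\in C_N}\sum_i\beta_{i,y_i}$ for all real bit metrics $\beta_{i,0},\beta_{i,1}$. The model includes the VA under any ordering and sectionalization of the positions, and min-sum decoding on any cycle-free realization.

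\begin{theorem}\label{ACS}
If $s(C)\ge1$, then for some $N=\nu^{O(1)}$ every add-compare-select network for $C_N$ has at least $2^{s(C)-2}$ gates.
\end{theorem}

\begin{IEEEproof}
We use the parse tree method of Jerrum and Snir \cite{JS}. By the Gilbert--Varshamov bound there is a code $B$ of dimension $s(C)$, length $J=O(s(C))$ with $J>3$, and distance greater than $4J/9$. Any two-dimensional subcode of $B$ has support larger than $2J/3$, since its three nonzero weights add up to twice the support size. Embed $B$ in $C_N$ by Theorem \ref{Universal}.

A parse tree is obtained by descending from the output into one argument of each minimum and both arguments of each addition. It gives a linear form in the metrics with integer coefficients, and the output is the minimum of these forms. By the separating hyperplane theorem, their convex hull equals that of the codeword forms $\sum_i\beta_{i,y_i}$. The integer points of this zero-one polytope are its vertices. So the parse trees give exactly the codeword forms. Replacing the subtree at a gate by another subtree at that gate gives a parse tree, so both subtrees cover the same positions.

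Lift each word of $B$ to a codeword that vanishes on the shortened positions. In a parse tree of the lift, choose a gate covering between $J/3$ and $2J/3$ kept positions. If two words choose the same gate, exchanging subtrees shows that their difference is a sum of two words of $B$, one supported on the covered positions and one on the others. There are at most two choices for each. Hence a gate is chosen by at most four words.
\end{IEEEproof}

For unrestricted decoders we obtain a completeness result. A {\it nondeterministic program} of width $s$ and length $T$ is a sequence of $T$ steps on $s$ one-bit registers, initially zero. A step guesses a register, or overwrites a register by a Boolean function of two registers, or rejects unless a given register equals one. Whether some sequence of guesses avoids rejection can be decided by tracking all $2^s$ register contents.

\begin{theorem}\label{Complete}
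Let $C^{(1)},C^{(2)},\dots$ be any indecomposable binary codes with $n$ streams such that $d_i\to\infty$, $\nu_i=\mu_i^{O(1)}$ and $\mu_{i+1}=O(\mu_i)$. Let $0\le\alpha<1$. Assume that, for $N\ge\nu_i$, ML decoding of $C^{(i)}_N$ on integer inputs has Boolean circuits of size $2^{\alpha\mu_i}$ times a fixed polynomial in the input length.
\begin{enumerate}
\item For some $\alpha'<1$, satisfiability of CNF formulas with $s$ variables, length $T$ and unrestricted clause width has circuits of size $2^{\alpha's}T^{O(1)}$. If $\alpha=0$, then $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\item If also $\mu_{i+1}/\mu_i\to1$, then ML decoding of every binary linear code of trellis width $s$, and satisfiability of nondeterministic programs of width $s$, have circuits of size $2^{(\alpha+o(1))s}$ times a fixed polynomial in the input length.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
An ML decoder for a code also decodes its minors. Give the kept positions their channel outputs $r_j$, the punctured positions the value $0$, and the shortened positions the value $1+\sum_j|r_j|$. Since $s(C^{(i)})=(1-o(1))\mu_i$, the first claim of part 2 follows from Theorem \ref{Universal}.

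Next, define a block code depending only on $s$ and $T$. Start with $s$ information bits, one for each register. In each of $T$ rounds, and for each register in turn, introduce a new information bit, output all parities of at most three of the $s+1$ current bits, and retire the old bit of that register. The code has length $O(Ts^4)$ and trellis width at most $s+1$. The information bits describe an accepting run of a given program if and only if they satisfy a list of conditions, each involving at most three bits that are current together. By Fourier expansion, the number of satisfied conditions is a constant plus $\frac18\sum_jr_j(-1)^{y_j}$, with easily computed integers $r_j$. One ML decoding therefore decides satisfiability. This proves part 2.

A CNF formula on $s$ variables is a program of width $s+1$. For large $s$, choose $i$ with $\Omega(s)\le\mu_i\le s$. Enumerate all but $s(C^{(i)})-2$ variables, and call the decoder once for each assignment. The exponent of the cost is $s-(1-\alpha-o(1))\mu_i$, as required. If $\alpha=0$, choose instead $\mu_i=O(s)$ with $s(C^{(i)})\ge s+2$, and call the decoder once.
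\end{IEEEproof}

Lemma \ref{StateForm} gives $d\le n(\mu+1)$. So the condition $\nu=\mu^{O(1)}$ holds whenever $d\ge\nu^{\Omega(1)}$, and in particular for asymptotically good codes, where $d=\Omega(\nu)$. Under this condition, the bound of Theorem \ref{ACS} is $2^{(1-o(1))\mu}$ gates per time unit as $d\to\infty$, which matches the exponent of the VA.

\section{State Manipulation Using Two Code Streams}
\label{TwoStreams}
Consider one time step of (\ref{State}). If all inputs are shortened and all outputs are punctured, the state does not change. We take this as the default. Changing the treatment of one position gives one of three {\it instructions}.
\begin{itemize}
\item $\Free(v_{b,t})$: puncturing input $b$ adds an arbitrary multiple of $v_{b,t}$ to $\xi$.
\item $\Zero(\ell_{e,t})$: shortening output $e$ imposes the constraint $\ell_{e,t}\xi=0$.
\item $\Out(\ell_{e,t})$: keeping output $e$ makes $\ell_{e,t}\xi$ the next bit of the minor.
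\end{itemize}
Each instruction is available only at its own time. It does recur, but the order of $A$ can be exponential in $\mu$, so we cannot afford to wait for it.

In this section we use one input and one output. Let $A$ be any invertible map on a space $X$ of dimension $\mu$, and let $v\in X$, $\ell\in X^*$. Define
\begin{equation}
v_t=A^{-t}v,\qquad \ell_t=\ell A^t,\qquad h(a)=\ell A^av,\qquad \Sigma=\{a\in\mathbb Z: h(a)=1\}.
\end{equation}
Let $V$ and $L$ be the spans of the $v_t$ and of the $\ell_t$. They need not be all of $X$ and $X^*$. Write $zf$ for the map $\xi\mapsto (f\xi)z$, and $V\otimes L$ for the span of these maps with $z\in V$, $f\in L$. We call the elements of $I+V\otimes L$, and their restrictions to subspaces, {\it admissible}.

If $t<t'$ and $h(t'-t)=1$, then $\Free(v_t)$ followed by $\Zero(\ell_{t'})$ has exactly one solution for each initial state, and acts as the projection $I+v_t\ell_{t'}$. We call this a {\it move}. A {\it schedule} is a sequence of moves that occupy disjoint time intervals, applied in chronological order.

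\begin{theorem}\label{Engine}
Assume that $h$ has at least $10$ ones in its least period, and that $\Sigma$ is not contained in a coset of a proper subgroup of $\mathbb Z$. Let $\lambda\in L$ be nonzero on $V$, and let $z\in V$ be not annihilated by $L$. For every $\Phi\in I+V\otimes L$, every time interval of length $\mu^{c}$ contains a schedule whose product $\Psi$ satisfies
\begin{equation}
\Psi\xi-\Phi\xi\in\{0,z\}\qquad\mbox{for all }\xi\in\ker\lambda .
\end{equation}
Here $c$ is an absolute constant.
\end{theorem}

The proof is given in Appendices \ref{Group} and \ref{ProofEngine}. In words, two streams can perform any admissible map in polynomial time, provided that one state bit is known beforehand and one state bit may be spoiled.

\section{A Three-step Embedding of Block Codes}
\label{Embedding}
This section proves Theorem \ref{Universal}. A pair of streams may reach only part of the state, and its response may be an interleaving of many short ones. We deal with both difficulties as follows.
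\begin{itemize}
\item Step 1: The free distance provides a pair of streams whose interleaved parts satisfy the assumptions of Theorem \ref{Engine}. We call these parts {\it processors}.
\item Step 2: At the cost of a few state bits, each processor is given private working memory.
\item Step 3: The processors take control of all streams and communicate with each other. The state then becomes a random access memory.
\end{itemize}
By increasing $\kappa$, we may assume that $d$ exceeds any constant depending on $n$.

\subsection{Finding the Processors}
Let $h_{eb}(a)=\ell_eA^av_b$. The transfer function from $b$ to $e$ is $T_{eb}(D)=E_{eb}+\sum_{a\ge1}h_{eb}(a)D^a$. If $h_{eb}\neq0$, let $a_0+m\mathbb Z$, with $0\le a_0<m$, be the smallest coset containing its support. Let $\rho$ be the linear complexity of the sequence $i\mapsto h_{eb}(a_0+mi)$.

\begin{lemma}\label{Pair}
For some pair $(e,b)$, the sequence $h_{eb}$ has at least $10$ ones in its least period and $2\rho+1\ge(d/n)^{1/(n-1)}$.
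\end{lemma}

\begin{IEEEproof}
Fix $b$. If $h_{eb}$ has at most $9$ ones in its least period $P$, then $T_{eb}$ is a polynomial of weight at most $11$ divided by $1+D^P$. Otherwise, write $T_{eb}=E_{eb}+D^af(D^m)/g(D^m)$ with $\deg f<\rho$ and $\deg g\le\rho$. This is a ratio of polynomials of weight at most $2\rho+1$. Let $w$ be the largest of these weight bounds over $e$. Feeding the product of the denominators into input $b$ gives a nonzero codeword of weight at most $nw^{n-1}$. So $w\ge(d/n)^{1/(n-1)}$, which exceeds $11$ for large $d$.
\end{IEEEproof}

Fix this pair, with its $a_0$, $m$ and $\rho$. For $0\le p<m$, processor $p$ owns the positions of stream $b$ at times congruent to $p$, and those of stream $e$ at times congruent to $p+a_0$, modulo $m$. Let $V_p$ and $L_p$ be the spans of its vectors and of its functionals. Theorem \ref{Engine} applies to $(A^m,v_{b,p},\ell_{e,p+a_0})$, with time stretched by the factor $m$.

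The pairing between $L_p$ and $V_p$ has rank $\rho$, and $L_p$ annihilates $V_{p'}$ for $p'\ne p$. Choose $\rho$-dimensional subspaces $S_p\subseteq V_p$ and $S_p^*\subseteq L_p$ on which the pairing is nondegenerate. If $Y$ is the common kernel of all the $S_p^*$, we have
\begin{equation}
X=S_0\oplus\dots\oplus S_{m-1}\oplus Y,\qquad m\rho\le\mu .
\label{Split}
\end{equation}

We also need instructions that use the matrix $E$. Call a stream {\it null} if its vector or functional is zero. Regard $E$ as a bipartite graph on the streams. Call two non-null streams {\it linked} if they are joined by a path all of whose interior vertices are null. A shortest such path has no chords. Puncture its inputs and shorten its outputs at one time step. The interior outputs force all inputs on the path to be equal. According to the types of the two endpoints, the step acts as
\begin{equation}
\Free(v+v'),\qquad \Zero(\ell+\ell'),\qquad\mbox{or}\qquad \Feed(v,\ell):\ \xi\mapsto\xi+(\ell\xi)v,
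\label{Derived}
\end{equation}
where $v,v',\ell,\ell'$ belong to the endpoints at that time. We count these as instructions too.

\subsection{Adding Private Memory}
Define an {\it ideal machine} with state space $X\oplus Q_0\oplus\dots\oplus Q_{m-1}$, where $Q_p$ consists of $O(1)$ private bits of processor $p$. It starts in the zero state. It can execute each instruction at the time of that instruction. At any time, it can also execute a {\it local operation} of a processor $p$, that is, any map in
\[
I+(V_p\oplus Q_p)\otimes(L_p\oplus Q_p^*).
\]
Each operation must be preceded by an idle interval, of a fixed and sufficiently large length $\mu^{O(1)}$. A program is a fixed sequence of operations. A run is a choice of the free bits that satisfies all constraints met so far. The output sequences of the complete runs form a linear code. At a given moment, let $R_p$ be the projection on $S_p\oplus Q_p$ of the space of states reached by runs.

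\begin{lemma}\label{Simulation}
If $\dim R_p\le\rho-3$ for all $p$ and at all moments, then the code of the program is a minor of $C_N$, whenever $N$ exceeds the duration of the program by $\mu+nk\nu$.
\end{lemma}

\begin{IEEEproof}
We maintain a bijection between ideal runs and runs of (\ref{State}), under which the outputs and the $Y$-components of the states agree. We also maintain that the real $S_p$-component lies in a proper subspace $H_p$ of $S_p$, and that the ideal $(S_p\oplus Q_p)$-component is a linear function of it. The subspace and the function may depend on time but not on the run.

Consider a local operation of $p$, and let $R_p$ refer to the moment after it. Choose an injective linear map $\varepsilon:R_p\to S_p$ and a vector $z\in S_p$ outside its image. We want to update the $Y$-component as the ideal machine does, and to store in $S_p$ the image under $\varepsilon$ of the new ideal component. By (\ref{Split}), the $Y$-part of a vector of $V_p$ lies in $V_p$, and the $Y$-part of a functional of $L_p$ lies in $L_p$. So the desired update is given by a map in $I+V_p\otimes L_p$. Apply Theorem \ref{Engine} with a nonzero $\lambda\in S_p^*$ that vanishes on $H_p$. The other processors are unaffected. The invariant holds with $H_p=\mathrm{im}\,\varepsilon+\langle z\rangle$.

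Now consider an instruction. It involves at most one vector $v$ and one functional $\ell$; take a missing one to be zero. During the preceding idle interval, re-encode each processor in turn by the procedure above, with the identity as the local operation. Let $\sigma$ be the $S_p$-component of $v$. Choose $z\in S_p\cap\ker\ell$ outside $\langle\sigma\rangle$. Choose a complement $S'$ of $\langle z,\sigma\rangle$ in $S_p$ on which $\ell$ is nonzero, unless $\ell$ vanishes on $S_p$. As $\dim S'\ge\rho-2>\dim R_p$, there is an injective $\varepsilon:R_p\to S'$ with $\ell\varepsilon=\ell$ on $R_p$, where $\ell$ is zero on $Q_p$.

After these re-encodings, $\ell$ has the same value on the real and ideal states. Execute the instruction on both. It adds the same multiple of $v$ to each. The invariant holds with $H_p=\mathrm{im}\,\varepsilon+\langle z,\sigma\rangle$, which has dimension less than $\rho$, and with the linear function that inverts $\varepsilon$, annihilates $z$ and fixes $\sigma$.

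At the end, puncture all positions for $\mu$ time steps, so that every run can return to the zero state. Shorten all remaining positions, and undo the delays.
\end{IEEEproof}

\subsection{Controlling the Whole State}
We now work in the ideal machine. Let $q$ be a private bit of $p$. We say that $p$ {\it writes} $z\in X$ if it can perform $\xi\pe qz$, and {\it reads} $f\in X^*$ if it can perform $q\pe f\xi$. The procedure must fit in any time interval of length $\mu^{O(1)}$ and use $O(1)$ auxiliary bits per processor. Also, at each moment of the procedure, the change in $\xi$ must lie in a subspace of dimension $O(1)$ that does not depend on the run.

\begin{lemma}\label{Control}
Processor $0$ writes every vector of $X$ and reads every functional of $X^*$. It can also create a free private bit and output a private bit.
\end{lemma}

\begin{IEEEproof}
Processor $p$ writes $V_p$ and reads $L_p$ by local operations. In the procedures below, $f$ is a readable functional with $fv=1$, and $z$ is a writable vector with $\ell z=1$. Auxiliary bits are reset after use by a local operation.
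\begin{enumerate}
\item[(a)] Create a free bit $u$, if $v$ is writable: $u:=f\xi$; $\Free(v)$; $u\pe f\xi$; $\xi\pe uv$.
\item[(b)] Impose $q=0$ or output $q$, if $\ell$ is readable: $u:=q+\ell\xi$; $\xi\pe uz$; $\Zero(\ell)$ or $\Out(\ell)$; $\xi\pe uz$.
\item[(c)] Write $v$: $u:=q+f\xi$; $\Free(v)$; $u\pe f\xi$; impose $u=0$.
\item[(d)] Read $\ell$: create a free bit $u$; $\xi\pe uz$; $\Zero(\ell)$; $\xi\pe uz$; $q\pe u$.
\item[(e)] Write $v$, if $\ell$ is readable: $u:=q+\ell\xi$; $\xi\pe uz$; $\Feed(v,\ell)$; $\xi\pe uz$.
\item[(f)] Read $\ell$, if $v$ is writable: $u:=f\xi$; $\Feed(v,\ell)$; $u\pe f\xi$; $\xi\pe uv$; $q\pe u$.
\end{enumerate}
Every processor can carry out (a) and (b) in any interval of polynomial length, using its own positions.

Each of (c)--(f) uses the displayed instruction only once, so it can be placed around the time of that instruction. Suppose the procedure applies to all translates of the instruction by multiples of $m$. Any $\mu$ consecutive translates of its vector or functional span all of them. In any interval of polynomial length, we can therefore select greedily a basis of translates whose procedures do not overlap in time. By adding up the appropriate basis elements, $p$ writes or reads the whole span. When $p$ writes, the partial sum contributes only one dimension to the change in $\xi$. We say that $p$ {\it controls} a position if it writes or reads this span for the vector or functional of the position.

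Define a graph $\Gamma$ on the positions of non-null streams. An edge of the first kind joins an input position with vector $v$ and an output position with functional $\ell$ whenever $\ell v=1$, in either time order. Every vertex has such an edge, since the vectors span $X$ and the functionals span $X^*$. An edge of the second kind joins simultaneous positions of linked streams.

The graph $\Gamma$ is connected. To see this, join each input position to the output positions in its impulse response. The restriction of a codeword to a component of this second graph is a codeword, so the second graph is connected by indecomposability. In it, null positions have only simultaneous neighbors. Hence a path between non-null positions gives a path in $\Gamma$.

If $p$ controls a vertex of $\Gamma$, then it controls every neighbor. For edges of the first kind this follows from (c) and (d). Consider an edge of the second kind with instruction $\Free(v+v')$, where $v$ is controlled. Let $\ell$ be a neighbor of $v$ of the first kind, so that $\ell$ is controlled. Either $\ell v'=1$, and we are done, or $\ell(v+v')=1$. In the latter case (c) writes the translates of $v+v'$, and hence those of $v'$. The case $\Zero(\ell+\ell')$ is dual. For $\Feed(v,\ell)$ use (e) or (f), taking $z$ or $f$ from a neighbor of the first kind of the controlled endpoint. We apply this step only $n+2$ times, so all bounds remain of the required form. Thus $p$ controls every vertex within distance $n+2$ of its own input positions.

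Since $\Gamma$ is connected and shift invariant with at most $n$ orbits, every vertex is within distance $n$ of an input position of some processor. Assign it to such a processor, with each processor keeping its own input positions. Suppose adjacent vertices are assigned to $p$ and $p'$. Then both processors control one of these vertices and a neighbor of it of the first kind. So both control some $v$ and $\ell$ with $\ell v=1$. To send a bit $q$, processor $p$ writes $qv$, processor $p'$ reads $\ell$ before and after, and $p$ writes $qv$ again.

As $\Gamma$ is connected, a bit can be relayed between any two processors in at most $m$ such hops. Every vector of $X$ is a sum of at most $\mu$ vectors of positions, each written by some processor. The same holds for functionals. Relaying the control bit or the results proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{Universal}]
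Choose subspaces $S_p^\circ\subset S_p$ of a sufficiently large constant codimension $c'$, and let $X^\circ=Y\oplus\bigoplus_pS_p^\circ$. By (\ref{Split}) and Lemma \ref{Pair}, for large $\kappa$,
\[
\dim X^\circ=\mu-c'm\ge(1-c'/\rho)\mu\ge s(C).
\]
Use a basis of $X^\circ$ as memory cells. By Lemma \ref{Control}, processor $0$ can load a free bit into an empty cell, output any parity of the cells, and clear a cell by reading it and adding the value back.

Take a spanning set of the given block code as in the definition of trellis width, and scan the $J$ positions. Load a free coefficient when the interval of a spanning word begins. At each position, output the corresponding parity of the coefficients. Clear a cell when its interval ends. The code of this program is the given code, and the duration is $J\mu^{O(1)}$.

At every moment, $\xi$ lies in the sum of $X^\circ$ and a subspace of dimension $O(1)$, where the constant does not depend on $c'$. So $\dim R_p\le\rho-c'+O(1)\le\rho-3$. Lemma \ref{Simulation} completes the proof.
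\end{IEEEproof}

\section{Further Discussions}
Some assumption on the free distance is necessary. For coprime $a<b$, the encoder $(1+D^a,\,1+D^b)/(1+D)$ has $\mu=b-1$ and $d\le4$. Each code bit occurs in two of the checks $y_1(D)(1+D^b)+y_2(D)(1+D^a)=0$. The code is thus the cycle code of a graph, and matching algorithms decode it in polynomial time \cite{EJ}. Theorems \ref{ACS} and \ref{Complete} indicate that such shortcuts are confined to bounded free distance. They do not conflict with \cite{Luo}, since the hard channel outputs are very unlikely at high signal to noise ratio. They concern the cost of the fallback step when it is needed.

Theorem \ref{Complete} is a reduction and assumes no complexity conjecture. In particular, it does not rely on the exponential time hypothesis, whose refutation has recently been reported. The hypothesis that CNF formulas of unrestricted clause width require time $2^{(1-o(1))s}$ is not known to be affected; see \cite{Kundu}. Part 2 of the theorem concerns a still more general problem, close to the one underlying the pathwidth hypothesis of Lampis \cite{Lampis}. Our conclusions are about circuits, because we show that the shortening pattern exists but do not find it efficiently. Circuits also allow the decoder unlimited preprocessing of the code, as in \cite{BN}.

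The proofs use the binary field, soft decisions, time invariance and a fixed number of streams. They do not settle the corresponding question for all asymptotically good block codes.

\appendix
\subsection{Proof of Lemma \ref{StateForm}}
\label{ProofStateForm}
\begin{IEEEproof}
The functions $\omega_1(I)=\deg\Delta_I$ and $\omega_2(I)=-\mathrm{val}\,\Delta_I$ are integer valued matroid valuations \cite{DW}. Murota's intersection theorem \cite{Murota} states that if a common base $I$ maximizes $\omega_1+\omega_2$, then there are integers $\pi_1,\dots,\pi_n$ such that $I$ maximizes both $\omega_1(I)+\sum_{i\in I}\pi_i$ and $\omega_2(I)-\sum_{i\in I}\pi_i$. Choose $I$ attaining (\ref{Mu}), and delay stream $i$ by $\pi_i$. Then $\Delta_I$ has both the largest degree and the smallest valuation among the subdeterminants.

Take $I$ as the set of inputs, and let $\boldsymbol T(D)$ be the transfer matrix to the other streams. Its subdeterminants are the ratios $\Delta_{I'}/\Delta_I$. They have no pole at $D=0$ or $D=\infty$. Since the encoder is basic, the $\Delta_{I'}$ have no common nonzero root. So the least common denominator of the subdeterminants of $\boldsymbol T$, as a polynomial in $D^{-1}$, has degree $\mu$ and a nonzero constant term.

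By realization theory \cite{Kailath}, this polynomial is the characteristic polynomial of $A$ in a controllable and observable realization $\boldsymbol T=E+C_0(D^{-1}I-A)^{-1}B_0$. Hence $A$ is invertible and of size $\mu$. Let $v_b$ be the columns of $A^{-1}B_0$ and $\ell_e$ the rows of $C_0$. Multiplying the state at time $t$ by $A^{-t}$ gives (\ref{State}). By observability, a finite input has a finite output exactly when the final state is zero.

Before the delays, a nonzero entry $T_{eb}$ is a ratio of polynomials of degree less than $k\nu$. After them, it has no pole at $0$ or $\infty$. This forces $|\pi_e-\pi_b|\le k\nu$. The nonzero entries connect all streams, because $C$ is indecomposable. So all delays can be taken in $[0,nk\nu]$.
\end{IEEEproof}

\subsection{The Group Generated by the Moves}
\label{Group}
We use the notation and assumptions of Theorem \ref{Engine}. Let $W=\ker\ell$, and let $X_0\subseteq W$ be the common kernel of $L$. A linear map $\varphi$ on a subspace containing $X_0$ is admissible if and only if $\varphi-I$ vanishes on $X_0$ and has values in $V$. So compositions and inverses of such maps are admissible. A {\it transvection} is a map $I+zf$ with $z\ne0$, $f\ne0$ and $fz=0$. We call $z$ its center and $f$ its axis.

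Let $P$ be the least period of $h$. In this appendix, integers are called {\it distinct} if they are incongruent modulo $P$. Put $M=40\mu^2$, $\Sigma_1=\Sigma\cap[1,M]$ and $\Sigma_2=\Sigma\cap[1,2M]$. Let $\Sigma_*$ consist of the first ten elements of $\Sigma$ exceeding $10\mu$. They are distinct and lie in $(10\mu,20\mu]$.

The differences of elements of $\Sigma_1$ have greatest common divisor one. Indeed, this divisor $j$ is at most $\mu$. On each residue class modulo $j$ that misses $\Sigma_1$, the sequence $h$ has $\mu$ consecutive zeros and so vanishes. Hence $\Sigma$ lies in one class, and $j=1$.

For $a\in\Sigma$, the map $\theta_a:W\to X/\langle v\rangle$, $x\mapsto A^{-a}x$, is an isomorphism. For $a,c\in\Sigma$ define
\begin{equation}
g_{c,a}=\theta_c^{-1}\theta_a=A^{c-a}(I+v_{-a}\ell_{c-a})|_W\in\GL(W).
\label{Generator}
\end{equation}
We call $c-a$ its {\it shift}. The shift of a word is the sum of the shifts of its letters. Note that $g_{c,a}^{-1}=g_{a,c}$. Let $G$ be the group generated by the $g_{c,a}$ with $a,c\in\Sigma_2$.

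\begin{lemma}\label{Invariant}
Every $G$-invariant subspace $U\subseteq W$ satisfies $U\subseteq X_0$ or $U\supseteq V\cap W$.
\end{lemma}

\begin{IEEEproof}
Invariance means that $U'=A^{-a}U\oplus\langle v\rangle$ does not depend on $a\in\Sigma_2$. Put $U_j=A^jU$ and $U'_j=A^jU'$. Then
\begin{equation}
U'_{j+a}=U_j\oplus\langle A^{j+a}v\rangle,\qquad j\in\mathbb Z,\ a\in\Sigma_2.
\label{Incidence}
\end{equation}
Let $K=\{j:U_j=U\}$ and $K'=\{j:U'_j=U'\}$. If $\Sigma_1$ lies in one coset of $K$, then $K=\mathbb Z$ and $U\subseteq X_0$. If it lies in one coset of $K'$, then $K'=\mathbb Z$, so $V\subseteq U'$ and $U=U'\cap W\supseteq V\cap W$. Assume neither holds. Then $U'$ is the sum of two translates of $U$, and $U$ is the intersection of two translates of $U'$. Hence $K=K'$.

Let $j\in K$ with $0<j<M$. For $a\in\Sigma_2$, the maps $A^{\pm j}$ preserve $U'$ and its hyperplane $U_{-a}$. So $A^{\pm j}v-v\in U_{-a}\subseteq\ker\ell_a$, which gives $h(a\pm j)=1$. Thus $h(t)=h(t+j)$ for $1\le t\le\mu$, and therefore for all $t$. We conclude that distinct elements of $\Sigma_1$ lie in different cosets of $K$.

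Let $a,b,c\in\Sigma_1$ be distinct. By (\ref{Incidence}),
\[
U_{a-c}\subset U'_a,\quad U_{b-c}\subset U'_b,\quad U'_a\cap U'_b=U,\quad U'_{a+b-c}=U_{a-c}+U_{b-c}.
\]
The spaces $U$, $U_{a-c}$, $U_{b-c}$ are different, and the last two meet in a hyperplane of each, which lies in $U$. So all three pairwise intersections coincide. Since $U_{a-c}=U'_a\cap\ker\ell_{c-a}$, and likewise for $b$, we obtain
\begin{equation}
\ell_{c-a}=\ell_{c-b}\quad\mbox{on }U.
\label{Agree}
\end{equation}
Write $A^{a+b-c}v=x+y$ with $x\in U_{a-c}$ and $y\in U_{b-c}$. The sum lies in neither of these two spaces, so $x$ and $y$ lie outside their intersection and hence outside $U$. Therefore $x\equiv A^av$ and $y\equiv A^bv$ modulo $U$, and
\begin{equation}
A^av+A^bv+A^{a+b-c}v\in U.
\label{Member}
\end{equation}
Applying $\ell$ gives
\begin{equation}
h(a+b-c)=0\quad\mbox{for all distinct }a,b,c\in\Sigma_1.
\label{NoChord}
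\end{equation}

Choose distinct $a,a',c,c'\in\Sigma_*$ with $a>a'$ and $c'>c$. Put $j=a-a'+c'-c$. We have $j\not\equiv0\pmod P$, because $h(a+c'-c)=0$ and $h(a')=1$. Let $b$ be any other element of $\Sigma_*$. By (\ref{Agree}), the functionals $\ell_{c'-a}$ and $\ell_{c'-a'}$ agree on the vector (\ref{Member}). By (\ref{NoChord}), their values are $1$ and $h(b+j)$. So $b+j\in\Sigma_1$ for all six choices of $b$. Choose two of them, $b$ and $b'$, with $b'\not\equiv b+j$. Then (\ref{NoChord}), applied to $b+j$, $b'$, $b$, gives $h(b'+j)=0$. This is a contradiction.
\end{IEEEproof}

Let $\overline W=(V\cap W)/(V\cap X_0)$.

\begin{lemma}\label{Full}
We have $\dim\overline W\ge3$, and $G$ induces all of $\GL(\overline W)$. Moreover, some word of length at most six and shift zero is a transvection $\tau$ of $W$ that acts nontrivially on $\overline W$.
\end{lemma}

\begin{IEEEproof}
Replace $X$ by $V/(V\cap X_0)$. This preserves $h$ and replaces $W$ by $\overline W$. The transvection formulas below depend only on the values of $h$, so they also hold in the original space. Now $G$ is irreducible by Lemma \ref{Invariant}. The map $A$ has order $P$. The $P$ vectors $A^av$ are different and nonzero, and so are the $P$ functionals $\ell_a$. Since $P\ge10$, we have $\dim W\ge3$.

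{\bf Part 1: Elements of small rank.} For distinct $a,b,c\in\Sigma_2$, put
\[
u_1=A^av,\quad u_2=A^{a+b-c}v,\quad u_3=A^bv,\quad f_1=\ell_{c-a},\quad f_2=\ell_{c-b},\quad z_{ab}=u_1+u_3 .
\]
By (\ref{Generator}),
\begin{equation}
\gamma=g_{b,c}\,g_{a,b}\,g_{c,a}=(I+u_3\ell)(I+u_2f_2)(I+u_1f_1)|_W .
\label{Hexagon}
\end{equation}
Call the triple {\it good} if $A^{-a}+A^{-b}+A^{-c}\ne0$. A pair extends to at most one triple modulo $P$ that is not good. For a good triple, $u_1,u_2,u_3$ are independent, and so are $\ell,f_1,f_2$. Then $\gamma-I$ has rank two. Its image is $Z_{abc}=\langle u_1,u_2,u_3\rangle\cap W$, which contains $z_{ab}$. Its row space is $F_{abc}=\langle f_1,f_2\rangle|_W$.

Put $\chi_a=h(b+c-a)$, $\chi_b=h(a+c-b)$ and $\chi_c=h(a+b-c)$. Take a good triple in $\Sigma_*$, so that these three arguments lie in $[1,M]$. If $\chi_a=1$, then $G$ contains
\begin{equation}
g_{b,b+c-a}\,g_{c,a}=I+z_{ab}f_1 .
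\label{Square}
\end{equation}
Likewise, if $\chi_b=1$, it contains $I+z_{ab}f_2$. If $\chi_a=\chi_b=\chi_c=0$, then $\gamma=I+z_{ab}f_1+u_2f_2$, and both $f_1$ and $f_2$ equal one on both $z_{ab}$ and $u_2$. Hence
\begin{equation}
\gamma^2=I+(z_{ab}+u_2)(f_1+f_2).
\label{HexSquare}
\end{equation}
After relabeling the triple if necessary, (\ref{Square}) or (\ref{HexSquare}) gives $\tau$.

{\bf Part 2: $G$ preserves no nondegenerate alternating form.} Suppose it does, and let $z\mapsto z^\flat$ be the induced isomorphism from $W$ to $W^*$. For any isometry $g$, this isomorphism maps the image of $g-I$ onto its row space. In particular, a transvection with center $z$ has axis $z^\flat$.

Consider good triples in $\Sigma_*$. If $\chi_a=\chi_b=1$, then $f_1=z_{ab}^\flat=f_2$ on $W$, which is false. By symmetry, at least two of $\chi_a,\chi_b,\chi_c$ vanish. If $\chi_c=0$, we claim that
\begin{equation}
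z_{ab}^\flat\in\{\ell_{c-a}|_W,\ \ell_{c-b}|_W\}.
\label{Flat}
\end{equation}
When $\chi_a$ or $\chi_b$ is one, this follows from (\ref{Square}). Otherwise $z_{ab}^\flat$ is a nonzero element of $F_{abc}$, and it differs from $f_1+f_2=(z_{ab}+u_2)^\flat$ by (\ref{HexSquare}).

A functional on $W$ has two extensions to $X$. So for each pair $\{a,b\}$, at most four values of $c$ satisfy (\ref{Flat}). This allows at most $45\cdot4=180$ choices of $(\{a,b\},c)$. But there are at least $45\cdot7/3=105$ good triples, and each supplies at least two choices. This is a contradiction.

{\bf Part 3: Identification of $G$.} The transvections of $G$ generate a normal subgroup. By Clifford's theorem, $W$ is a direct sum of irreducible modules $W_i$ for this subgroup. Each transvection acts nontrivially on exactly one summand. The centers span $W$, since $G$ is irreducible. So every summand is acted on by some transvection, the summands are pairwise nonisomorphic, and $G$ permutes them transitively.

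McLaughlin's theorem \cite{McL} implies that an irreducible group generated by transvections over $\mathrm{GF}(2)$ either preserves a nondegenerate alternating form, or is the full linear group in dimension at least three. In the first case, take the orthogonal sum of the forms on the $W_i$. It pairs the center of every transvection of $G$ with its axis. This property determines the form, so the form is $G$-invariant, contrary to Part 2. Thus the second case holds, and it remains to show that there is only one summand.

For a good triple in $\Sigma_2$, the map $\gamma$ fixes a nonzero vector in each $W_i$, and so preserves each $W_i$. Hence $Z_{abc}$ and $F_{abc}$ are sums of their intersections with the $W_i$ and the $W_i^*$, respectively. Fix $a,b$. There are at least seven distinct good choices of $c$, and at most four of them give the same $Z_{abc}$. So $\langle z_{ab}\rangle$ is the intersection of two such spaces, and $z_{ab}$ belongs to a single summand. Varying $b$ instead shows that each $\ell_{c-a}|_W$ belongs to a single $W_i^*$.

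Suppose that $f_1$ and $f_2$ belong to different summands for some good triple. Then $Z_{abc}$ is the sum of two lines, one in each of these summands. By (\ref{Hexagon}), the line in the summand of $f_2$ is spanned by $u_2$ or $u_2+u_3$. So it does not contain $z_{ab}$. Exchanging $a$ and $b$ shows that the other line does not contain $z_{ab}$ either, which is impossible. Hence $f_1$, $f_2$ and $z_{ab}$ belong to the same summand. Since $z_{ab}+z_{bc}=z_{ac}$, this summand is the same for all triples. Call it $W_1$.

Let $a,c\in\Sigma_2$ be distinct, and let $x\in W_i$ with $i\ne1$. Then $\ell_{c-a}x=0$, so $g_{c,a}x=A^{c-a}x$. This vector is annihilated by $\ell_{a-c}$, which is nonzero on $W_1$. Thus $g_{c,a}W_i\ne W_1$. It follows that $G$ preserves $W_1$, and so $W_1=W$.
\end{IEEEproof}

Let $\mathcal N$ be the group of admissible automorphisms of $W$. Write $W=X_0\oplus Z\oplus Z'$, where $Z$ is any complement of $V\cap X_0$ in $V\cap W$. The admissible endomorphisms of $W$ are then the matrices
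\begin{equation}
\begin{pmatrix} I&*&*\\ 0&\Theta&*\\ 0&0&I\end{pmatrix},
\label{Block}
\end{equation}
where the starred blocks of the first row have values in $V\cap X_0$. Those with $\Theta$ invertible form $\mathcal N$.

\begin{lemma}\label{Short}
Every element of $\mathcal N$ is a word of length $\mu^{O(1)}$ and shift zero in the generators of $G$.
\end{lemma}

\begin{IEEEproof}
Call such elements short. By \cite{Eberhard}, the group $\mathrm{SL}_r(2)$ has diameter $r^{O(1)}$ with respect to every symmetric generating set that contains a transvection. So, by Lemma \ref{Full}, every transvection of $\overline W$ is induced by a short conjugate of $\tau$.

Choose dual bases $\bar z_i$, $\bar f_i$ for $\overline W$, indexed cyclically. Lift each $I+\bar z_{i+1}\bar f_i$ to a short conjugate $I+z_{i+1}f_i$ of $\tau$. Then $f_iz_j=\delta_{ij}$. Let $Z$ be the span of the $z_i$, and choose $Z'$ in the common kernel of the $f_i$. The lifts generate the block diagonal subgroup $\GL(Z)$ in (\ref{Block}). All its elements are short, by the same diameter bound.

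Let $I+zf$ be a short conjugate of $\tau$. Write $z=z^\circ+y$ and $f=f^\circ+\phi$, where $z^\circ\in Z$, $y\in V\cap X_0$, $f^\circ\in Z^*$ and $\phi\in Z'^*$. Here $z^\circ$ and $f^\circ$ are nonzero, and $f^\circ z^\circ=0$. Since $\dim Z\ge3$, there is a transvection $I+z'f'\in\GL(Z)$ with $fz'=1$ and $f'z=0$. Its commutator with $I+zf$ is $I+zf'$. Multiplying by $I+z^\circ f'$ shows that $I+yf'$ is short. By conjugation, this holds for every $f'\in Z^*$. Dually, $I+z'\phi$ is short for every $z'\in Z$.

The span of the centers of the conjugates of $\tau$ by words of length at most $j$ grows with $j$ until it is invariant. It is therefore invariant at $j=\mu$, and equals $V\cap W$ by Lemma \ref{Invariant}. In the same way, the common kernel of their axes is $X_0$. So the vectors $y$ span $V\cap X_0$, and the functionals $\phi$ span $Z'^*$. Products of polynomially many of the elements found give arbitrary values to the two blocks next to the diagonal in (\ref{Block}). Their commutators $I+y\phi$ give the corner block.
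\end{IEEEproof}

\subsection{Proof of Theorem \ref{Engine}}
\label{ProofEngine}
\begin{IEEEproof}
{\bf Part 1: Isomorphisms.} Fix $a_*\in\Sigma\cap[-\mu,-1]$. For $c\in\Sigma_2$, formula (\ref{Generator}) expresses $g_{c,a_*}$ as $A^{c-a_*}$ times a move in the time interval $(0,c-a_*]$. Hence a word of shift $T$ in these elements, {\it without inverses}, is $A^T$ times a schedule in $(0,T]$. We remove inverses by a random walk argument in the manner of \cite{Babai}.

Let $\widetilde G\subseteq\GL(W)\times\mathbb Z$ be generated by the pairs $(g_{c,a_*},c-a_*)$, $c\in\Sigma_2$. Words of shift zero are admissible, and $g_{c,a}=g_{c,a_*}g_{a,a_*}^{-1}$. So, by Lemma \ref{Short}, the elements of shift zero form the normal subgroup $\mathcal N$, and their word lengths are at most some $\Lambda=\mu^{O(1)}$.

Let $\Pi$ be the average, over the generators $g$, of the operators $(I+g)/2$ on square summable real functions on $\widetilde G$, where $g$ acts by translation. By the parallelogram law and convexity,
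\[
\|\Pi\psi\|^2\le\|\psi\|^2-\frac1{8M}\max_g\|\psi-g\psi\|^2 .
\]
Suppose $\psi$ sums to zero on each coset of $\mathcal N$. Then the average of $\|\psi-u\psi\|^2$ over $u\in\mathcal N$ is $2\|\psi\|^2$. By the triangle inequality, some generator has $\|\psi-g\psi\|\ge\|\psi\|/\Lambda$. Thus $\Pi$ contracts the squared norm of such functions by the factor $1-1/(8M\Lambda^2)$. It preserves this class of functions, and also the class of functions constant on cosets.

Start the walk $\Pi$ at the identity. After $j$ steps, each probability is within $\exp(-j/(16M\Lambda^2))$ of its average over the coset. The walk has reached at most $3Mj+1$ cosets, each of size at most $2^{\mu^2}$. So for some $j=\mu^{O(1)}$, every element of some coset has positive probability. That is, for some $T=\mu^{O(1)}$, every admissible isomorphism from $W$ to $\ker\ell_T$ is realized by a schedule in $(0,T]$.

Appending a fixed generator preserves this property. The shifts $c-a_*$ are at most $3M$ and have greatest common divisor one, so every integer above $9M^2$ is a sum of them. By time invariance, there is a $T_0=\mu^{O(1)}$ such that every admissible isomorphism $\ker\ell_t\to\ker\ell_{t'}$ with $t'-t\ge T_0$ is realized by a schedule in $(t,t']$.

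{\bf Part 2: Singular maps.} The sequence $h+1$ is nonzero and satisfies a recurrence of order at most $\mu+1$. So for any $t$ there are $t<t'<t''\le t+2\mu+1$ with $h(t-t')=0$ and $h(t''-t')=1$. The move $I+v_{t'}\ell_{t''}$ maps $\ker\ell_t$ to $\ker\ell_{t''}$ with a one-dimensional kernel.

Identify all the hyperplanes $\ker\ell_t$ with $W$ by admissible isomorphisms. Multiplication by elements of $\mathcal N$ on the two sides can clear the starred blocks of (\ref{Block}), and can replace $\Theta$ by any matrix of the same rank. Hence every admissible endomorphism is a product of elements of $\mathcal N$ and at most $\mu$ maps of corank one, and these maps may be prescribed. By Part 1, every admissible map $\ker\ell_t\to\ker\ell_{t'}$ is therefore realized by a schedule in $(t,t']$, once $t'-t$ exceeds a fixed polynomial in $\mu$.

{\bf Part 3: The two ends.} Near the beginning of the given interval, choose $t<t_0$ with $\lambda v_t=1$ and $h(t_0-t)=1$. The corresponding move is an admissible isomorphism $\iota:\ker\lambda\to\ker\ell_{t_0}$. Near the end, choose $t_1$ with $\ell_{t_1}z=1$. By Part 2, a schedule in $(t_0,t_1]$ realizes the admissible map $(I+z\ell_{t_1})\Phi\iota^{-1}$ from $\ker\ell_{t_0}$ to $\ker\ell_{t_1}$. The complete schedule acts on $\ker\lambda$ as $(I+z\ell_{t_1})\Phi$, which proves the theorem.
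\end{IEEEproof}

\end{document}
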